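\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gl}{\widehat{\mathfrak{gl}}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\numberwithin{equation}{section}

\begin{document}
\title[Walks on generalized partitions]
{Walks on generalized partitions and Kwon's character formula for
$\widehat{\mathfrak{gl}}_{\infty|\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kwon's bitableau formula for the characters
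of the irreducible $\gl_{\infty|\infty}$-modules in the Fock space of
level $n$. Read one letter at a time, a bitableau is a walk on
generalized partitions, and the formula follows from the Pieri rule
and the first fundamental theorem of invariant theory. The same walks
reduce the accompanying Robinson-Schensted-Knuth correspondence to a
local rule on intervals of integers.
\end{abstract}

\section{Introduction}
Howe duality \cite{H} allows many representations of Lie superalgebras
to be studied through those of a classical group. A basic instance is
the Fock space $\F^n$ of $n$ pairs of free fermions and $n$ pairs of
free bosons, which Cheng and Wang \cite{CW} decomposed under
$\gl_{\infty|\infty}\times GL_n$ as
\begin{equation}\label{duality}
\F^n\simeq\bigoplus_{\lambda\in\Z_+^n}L(\Lambda(\lambda))\otimes L_n(\lambda).
\end{equation}
From this, Cheng and Lam \cite{CL} expanded the character of
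$L(\Lambda(\lambda))$ in products of hook Schur functions. The
corresponding results for $\gl_\infty$ are due to Kac and Radul
\cite{KR}.

Kwon \cite{Kw} attached to two graded alphabets $\A$ and $\B$ a set
$SST_{\A/\B}(\lambda)$ of bitableaux, with generating function
$S^{\A/\B}_\lambda$. He proved that, for suitable alphabets,
\begin{equation}\label{main}
{\rm ch}\,L(\Lambda(\lambda))=S^{\A/\B}_\lambda
\end{equation}
for both algebras \cite[Theorems 5.2 and 5.7]{Kw}. For arbitrary
alphabets, he constructed a Robinson-Schensted-Knuth (RSK)
correspondence which models \eqref{duality}
\cite[Theorem 4.1 and Corollary 4.3]{Kw}.

The purpose of this paper is to give simpler proofs of these results.
We know of two earlier proofs of \eqref{main}, both in \cite{Kw}. The
first transforms the bitableaux by tableau switching and the
Littlewood-Richardson (LR) rule, and then quotes the formula of Cheng
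and Lam. The second \cite[Remark 5.3]{Kw} uses the RSK correspondence,
which is built there from row and column insertion for graded
alphabets, rectangular complements and auxiliary tableaux. Both rely on
\eqref{duality}, whose highest weights come from explicit joint highest
weight vectors given by products of determinants.

Our starting point is that the two halves of a bitableau form a single
walk in $\Z_+^n$. Each letter of $\B$ removes a strip, and each letter
of $\A$ adds one. These are exactly the steps of the Pieri rule, so
$S^{\A/\B}_\lambda$ is the character of the multiplicity space of
$L_n(\lambda)$ in $\F^n$. Given \eqref{duality}, this already proves
\eqref{main}. However, we do not assume \eqref{duality}. The highest
weight can be read from the bitableau with the smallest entries in
absolute value, and irreducibility follows from a short classical
argument. Thus we quote only textbook facts about $GL_n$: complete
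reducibility, the character formula, the Pieri rule and the first
fundamental theorem.

Next, we obtain an explicit RSK correspondence by filling a rectangular
grid according to a local rule. This proof uses no insertion theory and
quotes no result. The Jacobi-Trudi formula and the two LR rules of
\cite{Kw} follow in a few lines from the Pieri computation, although we
do not give algorithms for the LR rules.

The tools themselves are known. Walks on generalized partitions count
tensor product multiplicities in \cite{St} (steps of one node) and
\cite{GPPSS} (vertical strips), and walks on partitions with both kinds
of strips appear in \cite{PP}. The Pieri rule is combined with Howe
duality for polynomial modules in \cite[Proposition 3.9]{GZ}. Comparing
coefficients in the character of $\F^n$ is the method of \cite{CL}, and
the irreducibility argument is Howe's \cite{H}. Growth diagrams are due
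to Fomin \cite{Fo}, and our local rule adapts the usual rules for RSK
and dual RSK \cite{vL,Kr,BBB} to generalized partitions. What we add is
the reading of Kwon's bitableaux as walks, and the resulting proofs.

The paper is arranged as follows. Section 2 fixes notation and recalls
the Pieri rule. Section 3 identifies bitableaux with walks and computes
their characters. Section 4 constructs the RSK correspondence. Section
5, which does not depend on Section 4, proves \eqref{main}.

\section{Preliminaries}
Let $\A$ and $\B$ be disjoint, linearly ordered, $\Z_2$-graded sets,
each at most countable. Their elements are called {\it letters}, and
$\bar c\in\{0,1\}$ is the degree of the letter $c$. Put
\begin{equation*}
\epsilon_c=\begin{cases}1,&c\in\A,\\-1,&c\in\B,\end{cases}
\qquad
M_c=\begin{cases}\Z_{\geq0},&c\text{ even},\\\{0,1\},&c\text{ odd}.\end{cases}
\end{equation*}
A {\it content} is a finitely supported family ${\bf m}=(m_c)$ of
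non-negative integers indexed by the letters, and
$x^{\bf m}=\prod_cx_c^{\epsilon_cm_c}$. We write $[n]=\{1,\ldots,n\}$.

\subsection{Generalized partitions}
Let $\Z_+^n=\{\,\lambda\in\Z^n\,|\,\lambda_1\geq\cdots\geq\lambda_n\,\}$
be the set of {\it generalized partitions of level $n$}, with
$\Z_+^0=\{\emptyset\}$. Put ${\bf 0}_n=(0,\ldots,0)$,
$\sz{\lambda}=\sum_i\lambda_i$ and
$\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$. If $\nu\subset\lambda$, that
is, $\nu_i\leq\lambda_i$ for all $i$, then
$$\lambda/\nu=\{\,(i,j)\in[n]\times\Z\,|\,\nu_i<j\leq\lambda_i\,\}$$
is a translate of an ordinary skew Young diagram. It is a {\it
horizontal strip} if
$\lambda_1\geq\nu_1\geq\lambda_2\geq\cdots\geq\lambda_n\geq\nu_n$, and a
{\it vertical strip} if $\lambda-\nu\in\{0,1\}^n$. The diagram of
$\lambda$ itself consists of
$$[\lambda]^+=\{\,(i,j)\,|\,0<j\leq\lambda_i\,\}\quad\text{and}\quad
[\lambda]^-=\{\,(i,j)\,|\,\lambda_i<j\leq0\,\}.$$
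The first is the Young diagram of a partition $\lambda^+$. The second is
the Young diagram of a partition $\lambda^-$ rotated by $180^\circ$.

We write $\mu\xrightarrow{c}\lambda$ if $\lambda$ is obtained from $\mu$
by adding (for $c\in\A$) or removing (for $c\in\B$) a possibly empty
strip, which is horizontal for even $c$ and vertical for odd $c$. The
{\it size} of this {\it step} is the number of nodes in the strip,
namely $\epsilon_c(\sz{\lambda}-\sz{\mu})$. The involution $*$ rotates
strips by $180^\circ$. So it exchanges the steps of a letter in $\B$
with those of a letter in $\A$ of the same degree, and preserves sizes.

\subsection{Pieri rule}
For $\lambda\in\Z_+^n$, the irreducible rational $GL_n$-module
$L_n(\lambda)$ has character
$$s_\lambda(z_1,\ldots,z_n)=a_{\lambda+\rho}/a_\rho,\qquad
a_\eta=\det(z_k^{\eta_l})_{k,l\in[n]},\quad\rho=(n-1,\ldots,1,0).$$
These Laurent polynomials are linearly independent. For a letter $c$,
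put $H_c(z)=\sum_{m\in M_c}(x_cz)^{\epsilon_cm}$. Then for
$\mu\in\Z_+^n$,
\begin{equation}\label{pieri}
s_\mu\prod_{k\in[n]}H_c(z_k)
=\sum_{\mu\xrightarrow{c}\lambda}x_c^{\sz{\lambda}-\sz{\mu}}s_\lambda.
\end{equation}
When $c\in\A$ and $\mu$ is a partition, this is the Pieri rule
\cite[I, (5.16) and (5.17)]{Mac}. The formula
$s_{\mu+(d^n)}=(z_1\cdots z_n)^ds_\mu$ extends it to all $\mu$, and the
formula $s_\mu(z_1^{-1},\ldots,z_n^{-1})=s_{\mu^*}$ then gives the case
$c\in\B$.

\section{$\A/\B$-semistandard tableaux}
\subsection{Tableaux as walks}
A filling of a skew diagram by letters of one alphabet is {\it
semistandard} if its rows and columns weakly increase, no even letter
is repeated in a column, and no odd letter is repeated in a row.

\begin{df}[\cite{Kw}]\label{ABsst}{\rm
Let $\lambda,\mu\in\Z_+^n$. An {\it $\A/\B$-semistandard tableau of
shape $\lambda/\mu$} consists of an {\it inner shape} $\nu\in\Z_+^n$
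with $\nu\subset\lambda$ and $\nu\subset\mu$, a semistandard filling
$T^+$ of $\lambda/\nu$ by $\A$, and a semistandard filling $T^-$ of
$\mu/\nu$ by $\B$. Its content counts the occurrences of each letter.}
\end{df}
The set of these tableaux is $SST_{\A/\B}(\lambda/\mu)$, and we omit
$\mu$ when $\mu={\bf 0}_n$. In \cite{Kw} all the shapes are translated
by some $(d^n)$ to make them partitions. The definition for skew shapes
in the arXiv version also asks, in our coordinates, that
$\nu\subset{\bf 0}_n$. This is automatic for $\mu={\bf 0}_n$. In general
it must be dropped, or the skew LR rule would fail for
$\lambda=\mu=(1)$.

Given a content ${\bf m}$, list the letters with $m_c>0$ as
$c_1,\ldots,c_N$: first those of $\B$ in decreasing order, then those of
$\A$ in increasing order. A {\it walk of content ${\bf m}$} is a
sequence
$$\lambda^0\xrightarrow{c_1}\lambda^1\xrightarrow{c_2}\cdots
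\xrightarrow{c_N}\lambda^N$$
in $\Z_+^n$ whose $t$th step has size $m_{c_t}$.

\begin{lem}\label{walks}
The tableaux of content ${\bf m}$ in $SST_{\A/\B}(\lambda/\mu)$ are in
bijection with the walks of content ${\bf m}$ from $\mu$ to $\lambda$.
\end{lem}
\pf Starting from $\mu$, remove the nodes of $T^-$ one letter at a time,
largest letter first. This leads to $\nu$. Then add the nodes of $T^+$,
smallest letter first, to reach $\lambda$. The rows and columns of
$T^\pm$ weakly increase exactly when all the intermediate shapes are
generalized partitions. The conditions on repeated letters say that the
nodes containing $c$ form a strip of the required kind. The inverse map
writes $c_t$ in the strip of the $t$th step. \qed

\subsection{Characters}
There are finitely many walks with a given starting point and content.
So we may define $S^{\A/\B}_{\lambda/\mu}$ as the sum of $x^{\bf m}$
over $SST_{\A/\B}(\lambda/\mu)$, where ${\bf m}$ is the content of the
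tableau. Put
$$H(z)=\prod_cH_c(z)=
\frac{\prod_{a\in\A_1}(1+x_az)\prod_{b\in\B_1}(1+x_b^{-1}z^{-1})}
{\prod_{a\in\A_0}(1-x_az)\prod_{b\in\B_0}(1-x_b^{-1}z^{-1})}.$$
All identities below are read one coefficient of $x^{\bf m}$ at a time,
and each such coefficient is a Laurent polynomial in the $z_k$.

\begin{thm}\label{cauchy}
For $\mu\in\Z_+^n$, we have
$$s_\mu\prod_{k\in[n]}H(z_k)
=\sum_{\lambda\in\Z_+^n}S^{\A/\B}_{\lambda/\mu}\,s_\lambda.$$
\end{thm}
\pf Only the factors $H_{c_1},\ldots,H_{c_N}$ contribute to the
coefficient of $x^{\bf m}$. Apply \eqref{pieri} to $c_1,\ldots,c_N$ in
turn. The coefficient of $x^{\bf m}s_\lambda$ is then the number of
walks of content ${\bf m}$ from $\mu$ to $\lambda$, and Lemma
\ref{walks} applies. \qed\vskip 3mm

Define integers $c^\lambda_{\mu\nu}$ and $\hat c^\lambda_{\mu\nu}$ by
$s_\mu s_\nu=\sum_\lambda c^\lambda_{\mu\nu}s_\lambda$ and
$$s_\lambda(z_1,\ldots,z_{n+n'})=\sum_{\mu,\nu}\hat c^\lambda_{\mu\nu}\,
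s_\mu(z_1,\ldots,z_n)\,s_\nu(z_{n+1},\ldots,z_{n+n'}).$$

\begin{cor}\label{LR} For arbitrary $\A$ and $\B$, the following hold.
\begin{itemize}
\item[(1)] $S^{\A/\B}_\lambda=
\det\big(S^{\A/\B}_{\lambda_i-i+j}\big)_{i,j\in[n]}$ for
$\lambda\in\Z_+^n$.
\item[(2)] $S^{\A/\B}_\mu S^{\A/\B}_\nu=\sum_{\lambda\in\Z_+^{n+n'}}
\hat c^\lambda_{\mu\nu}S^{\A/\B}_\lambda$ for $\mu\in\Z_+^n$ and
$\nu\in\Z_+^{n'}$.
\item[(3)] $S^{\A/\B}_{\lambda/\mu}=\sum_{\nu\in\Z_+^n}
c^\lambda_{\mu\nu}S^{\A/\B}_\nu$ for $\lambda,\mu\in\Z_+^n$.
\end{itemize}
\end{cor}
\pf Start from $\prod_kH(z_k)=\sum_\lambda S^{\A/\B}_\lambda s_\lambda$,
which for $n=1$ reads $H(z)=\sum_{r\in\Z}S^{\A/\B}_rz^r$. Multiplying by
$a_\rho$ gives
$\det(z_i^{n-j}H(z_i))=\sum_\lambda S^{\A/\B}_\lambda a_{\lambda+\rho}$,
and the coefficient of $z^{\lambda+\rho}$ gives (1). For (2), take $n+n'$
variables, split them into two groups, and compare the coefficients of
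$s_\mu s_\nu$. For (3), multiply by $s_\mu$ and compare with Theorem
\ref{cauchy}. \qed\vskip 3mm

Part (1) is \cite[Theorem 4.5]{Kw}, proved there for infinite alphabets.
Since each content occurs finitely often, (2) and (3) also imply that
there are content preserving bijections between the sets counted by
their two sides, as asserted in \cite[Theorems 4.7 and 4.11]{Kw}.

\section{Insertion scheme}
\subsection{Rational semistandard tableaux}
A {\it rational semistandard tableau} of shape $\lambda\in\Z_+^n$
\cite{St} is a filling of $[\lambda]^+$ by $1,\ldots,n$ and of
$[\lambda]^-$ by $-1,\ldots,-n$, with weakly increasing rows and
strictly increasing columns, subject to one more condition. For each
$r$, the $r$th entry of column $1$, if present, is at least the $r$th
smallest $k\in[n]$ such that $-k$ is absent from column $0$. The $k$th
coordinate of its {\it weight} is the number of entries $k$ minus the
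number of entries $-k$. These tableaux form the set
$SST_{[n]}(\lambda)$.

For $\alpha\in\Z_+^{k-1}$ and $\gamma\in\Z_+^k$, write
$\alpha\prec\gamma$ if $\gamma_i\geq\alpha_i\geq\gamma_{i+1}$ for all
$i<k$. A {\it Gelfand-Tsetlin pattern} of shape $\lambda$ is a chain
$\emptyset=\lambda^0\prec\lambda^1\prec\cdots\prec\lambda^n=\lambda$. Its
weight is $(\sz{\lambda^k}-\sz{\lambda^{k-1}})_{k\in[n]}$. We include a
proof of the following standard fact.

\begin{lem}\label{GT}
There is a weight preserving bijection between $SST_{[n]}(\lambda)$ and
the Gelfand-Tsetlin patterns of shape $\lambda$.
\end{lem}
\pf Consider a filling with strictly increasing columns. For $j\geq1$,
let $C_j$ be the set of entries of column $j$. For $j\leq0$, let $C_j$
be the set of $k\in[n]$ such that $-k$ is absent from column $j$. Then
$|C_j|=\#\{i\,|\,\lambda_i\geq j\}$. The remaining conditions on a
rational tableau say that
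$$|C_j\cap[k]|\geq|C_{j+1}\cap[k]|\qquad(j\in\Z,\ k\in[n]).$$
Indeed, this is the row condition for $j\geq1$, the extra condition for
$j=0$, and the row condition after taking complements for $j<0$. Hence
$|C_j\cap[k]|=\#\{i\,|\,\lambda^k_i\geq j\}$ for a unique
$\lambda^k\in\Z_+^k$. The relation $\lambda^{k-1}\prec\lambda^k$ means
that this count grows by $0$ or $1$ from $k-1$ to $k$, for every $j$. So
we obtain each pattern exactly once. Finally,
$\sz{\lambda^k}-\sz{\lambda^{k-1}}
=\#\{j\geq1\,|\,k\in C_j\}-\#\{j\leq0\,|\,k\notin C_j\}$. \qed

\subsection{Local rule}
Fix a letter $c$, $k\geq1$, $\beta\in\Z_+^{k-1}$ and $\gamma\in\Z_+^k$.
The two missing corners of the square
$$\begin{array}{ccc}
\gamma&\xrightarrow{\ c\ }&\delta\\
\curlyvee&&\curlyvee\\
\alpha&\xrightarrow{\ c\ }&\beta
\end{array}$$
range over the sets
$$\mathcal D=\{\,\alpha\in\Z_+^{k-1}\,|\,\alpha\xrightarrow{c}\beta,\
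\alpha\prec\gamma\,\},\qquad
\mathcal U=\{\,\delta\in\Z_+^k\,|\,\gamma\xrightarrow{c}\delta,\
\beta\prec\delta\,\}.$$

\begin{lem}\label{local}
There is an explicit bijection $\mathcal D\times M_c\to\mathcal U$,
$(\alpha,m)\mapsto\delta$, such that
\begin{equation}\label{balance}
\sz{\delta}-\sz{\gamma}=\sz{\beta}-\sz{\alpha}+\epsilon_cm.
\end{equation}
\end{lem}
\pf The involution $*$ preserves $\prec$ and negates $\sz{\,\cdot\,}$.
So the rule for $\B$ is obtained by conjugating the rule for $\A$ by
$*$, and we may assume that $c\in\A$. Put $\beta_0=+\infty$,
$\beta_k=-\infty$, and
$$p_i=\min(\beta_i,\gamma_i)\quad(1\leq i<k),\qquad
q_i=\max(\beta_i,\gamma_i)\quad(1\leq i\leq k).$$
Since $\sum p_i+\sum q_i=\sz{\beta}+\sz{\gamma}$, condition
\eqref{balance} becomes
\begin{equation}\label{slack}
\textstyle\sum_i(\delta_i-q_i)=m+\sum_i(p_i-\alpha_i).
\end{equation}
The relation $\prec$ already forces $\alpha$ and $\delta$ to be weakly
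decreasing. Hence $\mathcal D$ and $\mathcal U$ are products of
intervals of integers, which we now list.\vskip 2mm

\noindent\textsc{Case 1.} Suppose that $c$ is even. The conditions on
$\alpha$ and $\delta$ are
$$q_{i+1}\leq\alpha_i\leq p_i,\qquad q_1\leq\delta_1,\qquad
q_{i+1}\leq\delta_{i+1}\leq p_i\qquad(1\leq i<k).$$
So $\delta_1=q_1+m$ and $\delta_{i+1}=q_{i+1}+p_i-\alpha_i$ define a
bijection, and \eqref{slack} holds.\vskip 2mm

\noindent\textsc{Case 2.} Suppose that $c$ is odd. The conditions are
$p'_i\leq\alpha_i\leq p_i$ and $q_i\leq\delta_i\leq q'_i$, where
$$p'_i=\max(\beta_i-1,\gamma_{i+1}),\qquad
q'_i=\min(\beta_{i-1},\gamma_i+1).$$
Each of $\mathcal D$ and $\mathcal U$ is non-empty exactly when
$\gamma_{i+1}\leq\beta_i\leq\gamma_i+1$ for all $i<k$, so assume this.
Every interval then has one or two elements. Call a coordinate {\it
free} if its interval has two. Since $q'_1=\gamma_1+1$ and
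$p'_i+q'_{i+1}=\beta_i+\gamma_{i+1}$, we have
$$\textstyle\sum_i(q'_i-q_i)-\sum_i(p_i-p'_i)
=(\sz{\beta}+\sz{\gamma}+1)-(\sz{\beta}+\sz{\gamma})=1.$$
Thus $\delta$ has one more free coordinate than $\alpha$. List the
numbers $p_i-\alpha_i\in\{0,1\}$ at the free coordinates of $\alpha$ in
order, and put $m$ in front. Take the resulting list as the numbers
$\delta_i-q_i$ at the free coordinates of $\delta$. This is a bijection,
and \eqref{slack} holds. \qed

\subsection{Robinson-Schensted-Knuth correspondence}
Let $\mathcal F_{\A/\B}=\bigsqcup_{r\in\Z}SST_{\A/\B}(r)$ be the set of
tableaux of level $1$. Such a tableau is a pair of rows. It is
determined by its content, which may be any content with $m_c\in M_c$
for all $c$, and its shape is $\sum_c\epsilon_cm_c$.

\begin{thm}\label{RSK}
For $n\geq1$, there is an explicit bijection
$$\mathcal F_{\A/\B}^n\longrightarrow\bigsqcup_{\lambda\in\Z_+^n}
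SST_{\A/\B}(\lambda)\times SST_{[n]}(\lambda),\qquad
(w_1,\ldots,w_n)\mapsto(P,Q),$$
such that the content of $P$ is the sum of the contents of the $w_k$,
and the $k$th coordinate of the weight of $Q$ is the shape of $w_k$.
\end{thm}
\pf Fix the total content, and list its letters as $c_1,\ldots,c_N$ as
in Section 3.1. Record $(w_1,\ldots,w_n)$ by the multiplicities
$m_{k,t}\in M_{c_t}$ of $c_t$ in $w_k$. We define
$\lambda^{k,t}\in\Z_+^k$ for $0\leq k\leq n$ and $0\leq t\leq N$. Put
$\lambda^{0,t}=\emptyset$ and $\lambda^{k,0}={\bf 0}_k$. For $k,t\geq1$,
let $\lambda^{k,t}$ be the image of $(\lambda^{k-1,t-1},m_{k,t})$ under
Lemma \ref{local} with
$$c=c_t,\qquad\beta=\lambda^{k-1,t},\qquad\gamma=\lambda^{k,t-1}.$$
By induction, every row of this grid is a sequence of steps and every
column is a Gelfand-Tsetlin pattern, so the lemma always applies. Put
$\lambda=\lambda^{n,N}$. By Lemmas \ref{walks} and \ref{GT}, the row
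$(\lambda^{n,t})_t$ is a tableau $P\in SST_{\A/\B}(\lambda)$, and the
column $(\lambda^{k,N})_k$ is a tableau $Q\in SST_{[n]}(\lambda)$.
Summing \eqref{balance} over $k$ shows that the $t$th step of $P$ has
size $\sum_km_{k,t}$. Summing it over $t$ shows that the $k$th
coordinate of the weight of $Q$ is $\sum_t\epsilon_{c_t}m_{k,t}$.

Conversely, any $P$ of the given content and any $Q$ of the same shape
prescribe row $n$ and column $N$. Starting at the corner $(n,N)$, the
inverse of the local rule determines all the $\lambda^{k,t}$ and
$m_{k,t}$. Column $0$ is a pattern of shape ${\bf 0}_n$, so it consists
of zeros. Hence the two constructions are inverse to each other. \qed

\begin{ex}{\rm
Let $\A=\{a_1<a_2\}$ and $\B=\{b_1<b_2\}$, with $a_1,b_1$ even and
$a_2,b_2$ odd. For $w_1=(a_1a_1,\,b_1b_2)$ and $w_2=(a_1a_2,\,b_1b_1)$,
rows $2$ and $1$ of the grid are
$$\begin{array}{ccccccccc}
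(0,0)&\xrightarrow{b_2}&(0,-1)&\xrightarrow{b_1}&(0,-4)&
\xrightarrow{a_1}&(1,-2)&\xrightarrow{a_2}&(2,-2)\\
(0)&\xrightarrow{b_2}&(-1)&\xrightarrow{b_1}&(-2)&
\xrightarrow{a_1}&(0)&\xrightarrow{a_2}&(0).
\end{array}$$
Therefore $\lambda=(2,-2)$, and
$$P=\left(\begin{array}{cccc|cc}&&&&a_1&a_2\\a_1&a_1&&&&\end{array},\
\begin{array}{cccc|}&&&\\b_1&b_1&b_1&b_2\end{array}\ \right),\qquad
Q=\begin{array}{cc|cc}&&2&2\\-2&-2&&\end{array}.$$}
\end{ex}

\begin{rem}{\rm
This bijection has all the properties stated in \cite[Theorem 4.1 and
Corollaries 4.3, 4.4]{Kw}, but it is a different map. On
\cite[Example 4.2]{Kw} it gives $T^-$ with rows of lengths $1$ and $6$,
rather than $2$ and $5$.}
\end{rem}

\section{Representations of infinite dimensional Lie superalgebras}
\subsection{Fock space representations}
Let $I$ be $\frac12\Z$ or $\Z$. The matrices indexed by $I$ with
finitely many non-zero diagonals form a Lie superalgebra, in which the
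elementary matrix $e_{ij}$ has degree $2(i+j)$ modulo $2$. Let
$\mathfrak g$ be its extension by a central element $K$ with cocycle
${\rm str}([J,Y]Z)$, where $J=\sum_{i\leq0}e_{ii}$ and
${\rm str}(Y)=\sum_i(-1)^{2i}Y_{ii}$. Thus $\mathfrak g$ is
$\gl_{\infty|\infty}$ or $\gl_\infty$, respectively. Let $L(\Lambda)$ be
the irreducible module of highest weight $\Lambda$ with respect to the
upper triangular matrices. In its character, $x_i$ records the
eigenvalue of $e_{ii}$.

Fix $n\geq1$, and take $\A=I_{>0}$ and $\B=I_{\leq0}$ with the usual
order. If $I=\frac12\Z$, the integers are the odd letters and we put
$\ell=n$. If $I=\Z$, all letters are even and we put $\ell=-n$. In both
cases $e_{ij}$ has degree $\bar\imath+\bar\jmath$, and
\begin{equation}\label{level}
(-1)^{2i}\ell=-(-1)^{\bar\imath}n.
\end{equation}

For $\lambda\in\Z_+^n$, the weight $\Lambda(\lambda)$ of \cite{CW,KR,Kw}
takes the value $\ell$ on $K$, and the value $\sum_ih_i\Lambda_i$ on a
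diagonal matrix $\sum_ih_ie_{ii}$, with $\Lambda_i$ as follows. Write
$t_+=\max(t,0)$, let a prime denote the conjugate partition, and let
$r\geq1$. For $I=\frac12\Z$,
\begin{equation}\label{weight}
\begin{aligned}
\Lambda_{r-\frac12}&=(\lambda^+_r-r+1)_+,&
\Lambda_r&=((\lambda^+)'_r-r)_+,\\
\Lambda_{\frac12-r}&=-(\lambda^-_r-r)_+,&
\Lambda_{1-r}&=-((\lambda^-)'_r-r+1)_+.
\end{aligned}
\end{equation}
For $I=\Z$, we have $\Lambda_r=\lambda^+_r$ and
$\Lambda_{1-r}=-\lambda^-_r$.

Let $\F^n$ be the free supercommutative algebra on generators $\xi_{ik}$
of degree $\bar\imath$, where $i\in I$ and $k\in[n]$. The group
$G=GL_n$ acts on $\F^n$ so that $(\xi_{ik})_k$ transforms as the
standard basis of $V=\mathbb C^n$ for $i>0$, and as the dual basis for
$i\leq0$. With $\partial_{ik}=\partial/\partial\xi_{ik}$, define
operators
$$(u_{ik},v_{ik})=\begin{cases}(\xi_{ik},\ \partial_{ik}),&i>0,\\
(\partial_{ik},\ -(-1)^{\bar\imath}\xi_{ik}),&i\leq0.\end{cases}$$
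Then $[v_{ik},u_{jl}]=\delta_{ij}\delta_{kl}$, while the $u$'s
supercommute among themselves, as do the $v$'s. For every $i$, the
family $(u_{ik})_k$ transforms as the basis of $V$ and $(v_{ik})_k$ as
the dual basis. So the operators $X_{ij}=\sum_ku_{ik}v_{jk}$ commute
with $G$, and they satisfy the same bracket relations as the matrices
$e_{ij}$.

Since ${\rm str}(J[Y,Z])={\rm str}([J,Y]Z)$ for matrices with finitely
many non-zero entries, the assignment
$$e_{ij}\mapsto X_{ij}-\ell\,{\rm str}(Je_{ij}),\qquad K\mapsto\ell$$
respects the bracket of $\mathfrak g$. By \eqref{level}, $e_{ii}$ acts
as $\epsilon_i\sum_k\xi_{ik}\partial_{ik}$. A given vector is killed by
$e_{ij}$ whenever $i$ and $j$ have the same sign and large absolute
values. Hence the action extends to all of $\mathfrak g$ by truncating
matrices. This is the usual Fock space representation.

\subsection{Character formula}
\begin{thm}\label{character}
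For $\mathfrak g=\gl_{\infty|\infty}$ or $\gl_\infty$, and for every
$\lambda\in\Z_+^n$, we have
$${\rm ch}\,L(\Lambda(\lambda))=S^{\A/\B}_\lambda.$$
\end{thm}
\pf Consider the $\mathfrak g$-module
$\F_\lambda={\rm Hom}_G(L_n(\lambda),\F^n)$. We show that it has
character $S^{\A/\B}_\lambda$ and is isomorphic to
$L(\Lambda(\lambda))$.\vskip 3mm

\noindent\textsc{Step 1.} The weight spaces of $\F^n$ under the $e_{ii}$
are finite dimensional rational $G$-modules. Counting monomials, the
joint character of $\F^n$ is $\prod_kH(z_k)$. The coefficient of
$s_\lambda$ in it is ${\rm ch}\,\F_\lambda$. So Theorem \ref{cauchy}
gives ${\rm ch}\,\F_\lambda=S^{\A/\B}_\lambda$.\vskip 3mm

\noindent\textsc{Step 2.} Next, we find a highest weight vector. In any
tableau of shape $\lambda$, the inner shape is contained in both
$\lambda$ and ${\bf 0}_n$. So $T^+$ covers $[\lambda]^+$ and $T^-$
covers $[\lambda]^-$. Let $T^\lambda$ be the tableau on exactly these
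nodes with the following entry at $(i,j)$:
$$\begin{array}{l|cc}
&[\lambda]^+&[\lambda]^-\\ \hline
I=\frac12\Z&\min(i-\frac12,\,j)&\max(i-n-\frac12,\,j)\\[1mm]
I=\Z&i&i-n
\end{array}$$
This fills $[\lambda]^+$ from its upper left corner, always with the
least letter allowed by the left and upper neighbours. That least letter
is a weakly increasing function of the neighbours. By induction, every
semistandard filling of $[\lambda]^+$ is therefore entrywise at least
this one. In the same way, starting from the lower right corner,
$T^\lambda$ is the entrywise largest filling of $[\lambda]^-$. Hence
$T^\lambda$ minimizes the sum of the absolute values of the entries.

On the weight space of content ${\bf m}$, the diagonal matrix
$d=\sum_ii\,e_{ii}$ acts by this sum, $\sum_i|i|\,m_i$. By Step 1,
$\F_\lambda$ contains a non-zero vector with the content of $T^\lambda$,
and this vector has the least eigenvalue of $d$ in $\F_\lambda$. Since
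$[d,e_{ij}]=(i-j)e_{ij}$, it is killed by every $e_{ij}$ with $i<j$.

Its weight is $\Lambda(\lambda)$. This is clear for $I=\Z$. For
$I=\frac12\Z$, the letter $r-\frac12$ fills row $r$ of $[\lambda]^+$
except for the first $r-1$ nodes, and $r$ fills column $r$ except for
the first $r$ nodes. In $[\lambda]^-$, counting from the lower right
corner, $\frac12-r$ fills the $r$th row except for $r$ nodes, and $1-r$
fills the $r$th column except for $r-1$ nodes. These are the numbers in
\eqref{weight}.\vskip 3mm

\noindent\textsc{Step 3.} It remains to show that $\F_\lambda$ is
irreducible, and here we follow \cite{H}. Let $\W$ be the algebra
generated by the $u_{ik}$ and $v_{ik}$, and let $\W_N$ be the span of
the products of at most $N$ generators. A surjection between sums of
finite dimensional rational $G$-modules is surjective on invariants, by
complete reducibility. We use this twice.

First, $\W^G$ is generated by $1$ and the $X_{ij}$. Indeed, $\W_N$ is
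spanned by products with the $u$'s to the left of the $v$'s, so it is a
quotient of a direct sum of modules
$V^{\otimes r}\otimes(V^*)^{\otimes s}$ with $r+s\leq N$. The first
fundamental theorem \cite[Section 5.3]{GW} states that such a module has
no non-zero invariants if $r\neq s$, and that for $r=s$ its invariants
are spanned by the complete contractions, which pair each factor $V$
with a factor $V^*$. After reordering its factors, the image of a
complete contraction is, up to sign, a product of $r$ operators
$X_{ij}$ plus an element of $\W_{N-1}$. That element is again invariant,
so induction on $N$ applies.

Second, for a finite dimensional $G$-submodule $U\subset\F^n$, the
restriction map $\W\to{\rm Hom}_{\mathbb C}(U,\F^n)$ is surjective.
Indeed, a monomial $\partial^{\bf a}$ in the derivatives sends
$\xi^{\bf a}$ to a non-zero constant, and kills all other monomials of
no greater degree. So, by induction on the degree, an operator
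$\sum f_{\bf a}\partial^{\bf a}$ with $f_{\bf a}\in\F^n$ can be given
any prescribed values on finitely many monomials. It follows that every
$G$-map $U\to\F^n$ is the restriction of an element of $\W^G$.

Now let $f,g\in\F_\lambda$ with $f\neq0$. Then $f$ is injective, and
$g\circ f^{-1}$ is a $G$-map on its image. So $g=\Theta\circ f$ for some
$\Theta\in\W^G$, and $\Theta$ is a polynomial in the operators by which
the $e_{ij}$ act. Thus every non-zero vector generates $\F_\lambda$.
Together with Step 2, this gives $\F_\lambda\simeq L(\Lambda(\lambda))$.
\qed

\begin{rem}{\rm
Steps 2 and 3 reprove the decomposition \eqref{duality} of \cite{CW} and
its analogue in \cite{KR}. If these are taken as known, as they are in
\cite{Kw}, the whole proof consists of Lemma \ref{walks}, Theorem
\ref{cauchy} and Step 1.}
\end{rem}

Combining Theorem \ref{character} with Corollary \ref{LR} (1), we recover
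\cite[Corollaries 5.4 and 5.8]{Kw}.
\begin{cor}
For $\lambda\in\Z_+^n$, we have
$${\rm ch}\,L(\Lambda(\lambda))=
\det\big({\rm ch}\,L(\Lambda(\lambda_i-i+j))\big)_{i,j\in[n]}.$$\qed
\end{cor}

\end{document}
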